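\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Hu}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\legendre}[2]{\genfrac(){}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Metacommutation of Hurwitz primes via two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R52, 11R27}

\begin{document}

\begin{abstract}
Cohn and Kumar found the sign and the number of fixed points of the
permutation that a Hurwitz prime $Q$ induces on the primes of norm $p$
by metacommutation. We give a short proof of their theorem that uses
only greatest common divisors in the Hurwitz integers. The fixed primes
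are the right divisors of norm $p$ of the elements $Q-r$ with $r$ a
rational integer, and the sign follows from the fixed point count
because the permutation is a product of two involutions.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Cohn and Kumar on
metacommutation. Write $\Hu$ for the ring of Hurwitz integers, the
quaternions whose four coordinates with respect to $1,i,j,k$ all lie in
$\Z$ or all lie in $\Z+1/2$. We denote the \emph{conjugate} of $x\in\Hu$
by $x^\sigma$. The \emph{norm} $\N(x)=xx^\sigma$ and the \emph{trace}
$\tr(x)=x+x^\sigma$ are rational integers, the norm is multiplicative,
and the units are the $24$ elements of norm $1$. The one further fact we
need is that every left ideal of $\Hu$ is principal, by the Euclidean
algorithm \cite[Chapter~5]{CS}.

The \emph{primes} of $\Hu$ are the elements of prime norm. If $P$ and
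$Q$ have distinct prime norms $p$ and $q$, then
\[
PQ=Q'P' \qquad\text{with } \N(Q')=q \text{ and } \N(P')=p,
\]
where $P'$ is unique up to a unit on the left. Conway and Smith
\cite{CS} call this exchange \emph{metacommutation}. We write $\tau_Q$
for the map $P\mapsto P'$, and we call $Q$ \emph{scalar modulo $p$} if
$Q\in\Z+p\Hu$.

\begin{theorem}[Cohn and Kumar \cite{CK}]\label{theorem:main}
Suppose that $Q\in\Hu$ has prime norm $q$ and that $p\ne q$ is a rational
prime. Then $\tau_Q$ is a permutation of the primes of norm $p$, taken up
to left multiplication by units, and its sign is $\legendre{q}{p}$. It is
the identity when $p=2$ or $Q$ is scalar modulo $p$. In all other cases,
its number of fixed points is
\[
1+\legendre{\tr(Q)^2-4q}{p}.
\]
\end{theorem}

Here $\legendre{q}{2}$ means $1$, since $q$ is a square modulo $2$. The
factor $4$ is omitted in the statement of Theorem~1.1 of \cite{CK}. This
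is a misprint: the formula above is the one proved there in Theorem~4.2
and quoted in \cite{FGS,LM}. (For $Q=1+i$ and $p=5$, the primes $2\pm i$
are visibly fixed, while $\tr(Q)^2-q=2$ is not a square modulo $5$.)

The earlier proofs pass to a geometric model. Cohn and Kumar match the
primes of norm $p$ with the points of a conic over $\F_p$ and analyze an
orthogonal transformation case by case. Forsyth, Gurev, and Shrima
\cite{FGS} obtained a simpler proof by using an isomorphism
$\Hu/p\Hu\cong M_2(\F_p)$ to identify the action on the conic with that
of $PGL_2(\F_p)$ on $\Proj^1(\F_p)$. They then count eigenlines, and for
the sign they quote the fact that the even elements of $PGL_2(\F_p)$ form
$PSL_2(\F_p)$. Chari \cite{Ch} reaches the projective action without the
conic, in any central simple algebra over a global field; see also
\cite[\S2]{Fr} for a brief account of the matrix model.

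We shall need no model at all. The proof uses no conic, no splitting of
$\Hu/p\Hu$, and no facts about linear groups or the cyclicity of
$\F_p^\times$. It does not even require knowing how many primes of norm
$p$ there are. The fixed points come from the lemma that defines
metacommutation, applied to $Q-r$ in place of $PQ$, and the sign comes
from comparing the fixed point counts of two involutions.

The individual ingredients have precedents. Lemma~\ref{lemma:gcd} is
classical (see \cite[Chapter~5]{CS} and \cite[\S3]{CK}), and the
description of $\tau_Q$ by ideals follows \cite{Ch}.
Lemma~\ref{lemma:fixed} is a case of the known formula $\Z+I$ for the
intersection of the left and right orders of an ideal $I$ (see, for
example, \cite{DKLPW}). Other congruence criteria for fixed points appear
in \cite{AADGS,LM}, and our use of multiplication by $i,j,k$ to obtain a
nonzero trace is taken from \cite[Lemma~2.1]{CK}. Writing a quaternion as
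a quotient of two pure quaternions goes back to Hamilton. Cohn and Kumar
find the sign by counting transpositions when $\tr(Q)\equiv0\pmod p$
\cite[\S6, Case~2]{CK}, and the same device is familiar for
$x\mapsto ax$ on $\F_p^\times$, which is the composite of $x\mapsto1/x$
and $x\mapsto a/x$. Our contribution is to combine these ideas into a
proof that stays inside $\Hu$.

We dispose of $p=2$ at once. A Hurwitz integer with coordinates in
$\Z+1/2$ has odd norm, so the elements of norm $2$ are the $24$
quaternions with two coordinates $\pm1$ and two coordinates $0$. The $24$
units act freely on them by left multiplication, so there is a single
class and the theorem holds. For the rest of the paper, $p$ is odd.

\section{Metacommutation}

Let $X$ be the finite set of left ideals $\Hu P$ with $\N(P)=p$. Its
members correspond to the primes of norm $p$ up to left multiplication by
units. Each $I=\Hu P$ in $X$ contains $p=P^\sigma P$, and hence $p\Hu$.
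Every element of $I$ has norm divisible by $p$, so $I\cap\Z=p\Z$. Note
also that elements congruent modulo $p\Hu$ have congruent traces and
norms modulo $p$, since $\N(x+py)=\N(x)+p\tr(xy^\sigma)+p^2\N(y)$.

\begin{lemma}\label{lemma:gcd}
If $x\in\Hu\setminus p\Hu$ and $p\mid\N(x)$, then exactly one member of
$X$ contains $x$.
\end{lemma}

\begin{proof}
Write $\Hu x+\Hu p=\Hu D$ and $p=ED$, so that $\N(E)\N(D)=p^2$. Because
$D$ is congruent modulo $p\Hu$ to a left multiple of $x$, we have
$p\mid\N(D)$. Because $x\notin p\Hu$, the element $E$ is not a unit. Thus
$\N(D)=p$ and $x\in\Hu D\in X$. Any $\Hu P\in X$ that contains $x$ also
contains $p$, and hence $D$. Since $\N(D)=\N(P)$, it equals $\Hu D$.
\end{proof}

From now on, $Q$ may be any Hurwitz integer with $p\nmid\N(Q)$. For
$I=\Hu P\in X$, the norm of $PQ$ is divisible by $p$ but not by $p^2$, so
Lemma~\ref{lemma:gcd} applies to $PQ$. We may therefore define
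\[
\tau_Q(I)=\text{the unique member of $X$ that contains $IQ$}.
\]
This is metacommutation, because $PQ\in\Hu P'$ means that $PQ=Q'P'$ for
some $Q'\in\Hu$.

If also $p\nmid\N(R)$, then
$IQR\subseteq\tau_Q(I)R\subseteq\tau_R(\tau_Q(I))$, and so
\begin{equation}\label{eq:comp}
\tau_{QR}=\tau_R\circ\tau_Q.
\end{equation}
If $Q$ is scalar modulo $p$, then $IQ\subseteq I$ for every $I\in X$, and
so $\tau_Q$ is the identity. In particular, $\tau_{\N(Q)}$ is the
identity, and \eqref{eq:comp} shows that every $\tau_Q$ is a permutation,
with inverse $\tau_{Q^\sigma}$.

\section{Fixed points}

\begin{lemma}\label{lemma:fixed}
An ideal $I\in X$ is fixed by $\tau_Q$ if and only if $Q-r\in I$ for some
$r\in\Z$.
\end{lemma}

\begin{proof}
If $Q-r\in I$, then $IQ\subseteq I(Q-r)+Ir\subseteq I$.

Conversely, suppose that $IQ\subseteq I=\Hu P$. The traces of
$P,iP,jP,kP$ are twice the coordinates of $P$, up to sign, so their
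squares add up to $4p$ and they are not all divisible by $p$. After
changing the generator, we may thus assume that $p\nmid\tr(P)$.
Substituting $P^\sigma=\tr(P)-P$ and $Q^\sigma=\tr(Q)-Q$ in
$QP^\sigma+PQ^\sigma=\tr(QP^\sigma)$ gives
\[
\tr(P)\,Q-\tr(QP^\sigma)=PQ+QP-\tr(Q)\,P.
\]
All three terms on the right lie in $I$. Since $p\Hu\subseteq I$,
multiplying by an inverse of $\tr(P)$ modulo $p$ yields $Q-r\in I$ for an
integer $r$.
\end{proof}

\begin{theorem}\label{theorem:fixed}
If $Q$ is not scalar modulo $p$, then $\tau_Q$ has
$1+\legendre{\tr(Q)^2-4\N(Q)}{p}$ fixed points.
\end{theorem}

\begin{proof}
For a fixed ideal $I$, the integer $r$ in Lemma~\ref{lemma:fixed} is
unique modulo $p$, because $I\cap\Z=p\Z$, and it satisfies
\[
r^2-\tr(Q)\,r+\N(Q)=\N(Q-r)\equiv0\pmod p.
\]
Conversely, let $r$ solve this congruence. Since $Q-r\notin p\Hu$, it
lies in exactly one member of $X$ by Lemma~\ref{lemma:gcd}, and that
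member is fixed by Lemma~\ref{lemma:fixed}. The fixed points are
therefore in bijection with the roots of this quadratic in $\F_p$, and
its discriminant is $\tr(Q)^2-4\N(Q)$.
\end{proof}

\section{Sign and cycle structure}

\begin{theorem}\label{theorem:sign}
The sign of $\tau_Q$ is $\legendre{\N(Q)}{p}$.
\end{theorem}

\begin{proof}
If $Q\equiv n\pmod{p\Hu}$ with $n\in\Z$, then $\tau_Q$ is the identity
and $\N(Q)\equiv n^2\pmod p$, as required.

Otherwise, write $2Q=a+bi+cj+dk$, where $a,b,c,d\in\Z$ and $p$ does not
divide all of $b,c,d$. The quaternions
\[
ci-bj,\qquad dj-ck,\qquad bk-di
\]
have norms $b^2+c^2$, $c^2+d^2$, and $d^2+b^2$. If $p$ divided all three
norms, it would divide $2b^2$, $2c^2$, and $2d^2$. So one of the three
quaternions, say $U$, has norm prime to $p$. Set $V=UQ$. Then $\tr(U)=0$,
and $\tr(V)=0$ because $U$ is orthogonal to $bi+cj+dk$.

Let $W$ be $U$ or $V$. Since $W^2=-\N(W)$ is an integer,
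\eqref{eq:comp} shows that $\tau_W^2$ is the identity. Moreover, $W$ is
not scalar modulo $p$, since a scalar of trace zero would have norm
divisible by $p$. By Theorem~\ref{theorem:fixed}, $\tau_W$ has
\[
f_W=1+\legendre{-\N(W)}{p}\in\{0,2\}
\]
fixed points, so it is a product of $(|X|-f_W)/2$ disjoint
transpositions. Now $\tau_V=\tau_Q\circ\tau_U$, and hence
\[
\sgn(\tau_Q)=\sgn(\tau_V)/\sgn(\tau_U)=(-1)^{(f_U-f_V)/2}.
\]
Because $\N(V)=\N(U)\N(Q)$, the numbers $f_U$ and $f_V$ are equal if
$\N(Q)$ is a square modulo $p$, and they differ by $2$ if it is not.
\end{proof}

Taking $\N(Q)=q$ in Theorems~\ref{theorem:fixed} and~\ref{theorem:sign}
finishes the proof of Theorem~\ref{theorem:main}.

Lemma~\ref{lemma:fixed} also recovers the result of
\cite[Theorem~5.3]{FGS} that all nontrivial cycles of $\tau_Q$ have the
same length. Indeed, $Q^2=\tr(Q)Q-\N(Q)$, so each power $Q^n$ has the form
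$\alpha+\beta Q$ with $\alpha,\beta\in\Z$. If $p\mid\beta$, then
$\tau_Q^n$ is the identity. If not, then $Q^n\in\Z+I$ exactly when
$Q\in\Z+I$, so $\tau_Q^n$ has the same fixed points as $\tau_Q$. Every
nontrivial cycle therefore has length equal to the order of $\tau_Q$.

\end{document}
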